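\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Ax}{\mathbb{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sdn}{\mathring{\downarrow}}
\newcommand{\su}{\subseteq}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Saecular persistence over arbitrary chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghrist and Henselman-Petrusek showed that a diagram of modules or groups, indexed by a well ordered set, is decomposed into interval diagrams by a complete lattice homomorphism. We remove the hypothesis on the index set. Every diagram of modules or groups over every totally ordered set has such a decomposition, natural in the diagram, once the partial order on intervals is suitably refined. We determine exactly which refinements allow this, and prove that each allows only one natural decomposition. The original statement, with the unrefined order, fails over every chain that is not well ordered.

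As a consequence every such diagram has a canonical barcode, which accounts for all of its ranks. A single natural decomposition displays the whole barcode of every diagram if and only if the index set contains neither the rationals nor the reverse of $\omega_1$.
\end{abstract}

\section{Framework}

\begin{quote}
\textbf{\=ord\=o} \emph{(\=ordinis, m.)} : a row; a rank; the succession in which things are taken.
\end{quote}

A persistence module of finite-dimensional vector spaces is a direct sum of interval modules. This fails for infinite-dimensional spaces, for modules over most rings, and for groups. Ghrist and Henselman-Petrusek \cite{GH} found a substitute that survives in all three settings. Their \emph{saecular decomposition} is a complete lattice homomorphism from the down-sets of a poset of intervals to the subdiagrams of a given diagram. The subquotient attached to each interval is an interval diagram.

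Their main theorem assumes that the index set is well ordered, which excludes $\Z$ and $\R$. For other index sets they give criteria that restrict the diagram, and an example over $\Z_{\le 0}$ to which their construction does not apply.

We show that the obstruction lies in the order on intervals. The saecular order leaves strictly nested intervals incomparable. When the index set has an infinite descending sequence, certain nested intervals have to be taken in a definite succession. Once that succession is prescribed, no condition on the diagram is needed.

The method attaches to each element of a diagram a compact set of intervals, its \emph{profile}. Compactness does the work that descending chain conditions do in earlier arguments.

\section{Results}

Throughout, $\I$ is an arbitrary totally ordered set, or \emph{chain}. The category $\mathsf E$ is either that of modules over a nonzero ring $R$ or that of groups. A \emph{diagram} is a functor $f:\I\to\mathsf E$, with objects $f_t$ and maps $f_{st}:f_s\to f_t$. Proofs of the results in this section and the next are completed in Appendix \ref{app}.

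Let $\II$ be the set of nonempty intervals of $\I$. We write $s<J$ if $s$ lies below every point of $J$, and read $u>J$ similarly. The \emph{birth} and \emph{death} of $J$ are the down-sets $b(J)=\{s\in\I:s<J\}$ and $d(J)=b(J)\cup J$. The \emph{saecular order} is
\[
A\le J\iff b(A)\su b(J)\ \text{ and }\ d(A)\su d(J).
\]
A \emph{refinement} is a partial order $\preceq$ on $\II$ that contains $\le$. Its lattice of down-sets is $\Ax(\preceq)$, and we put $\dn J=\{A:A\preceq J\}$ and $\sdn J=\{A:A\prec J\}$.

The class $\Int(J)$ consists of the diagrams that are trivial outside $J$ and have bijective maps within $J$. For groups, a quotient of subdiagrams means the diagram of pointed sets of left cosets. We adjoin two points $\pm\infty$ to $\I$. They belong to no interval, and $f_{\pm\infty}$ is trivial.

\subsection{Decomposition along a refinement}

\begin{definition}\label{def_dec}
A \emph{decomposition} of $f$ along $\preceq$ is a map $\Sigma:\Ax(\preceq)\to\Sub(f)$ that preserves all meets and all joins and satisfies
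\begin{equation}\label{eq_int}
\Sigma T/\Sigma S\in\Int(J)\qquad\text{whenever } S\su T \text{ and } T-S=\{J\}.
\end{equation}
Its \emph{$J$-factor} is $\Sigma\dn J/\Sigma\sdn J$. A \emph{natural decomposition} along $\preceq$ is a choice of a decomposition $\Sigma_f$ for every diagram $f$, such that $\phi(\Sigma_fS)\su\Sigma_gS$ for every morphism $\phi:f\to g$ and every $S$.
\end{definition}

For modules, a Noether isomorphism reduces \eqref{eq_int} to the case $T=\dn J$. So for $\preceq$ equal to $\le$ this is the notion in \cite[Theorem 1]{GH}. For groups, see Remark \ref{rmk_groups}.

The set $\II_t=\{J\in\II:t\in J\}$ is closed in the product space $2^{\I}$, hence compact. For $s\le u$ put
\[
C(s,u)=\{J\in\II: s\in J,\ u\notin J\}.
\]

\begin{definition}
A refinement $\preceq$ is \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A1)] If $J$ has a greatest point $u$ and $J\ne\{u\}$, then $[s,u)\prec J$ for some $s\in J$ with $s<u$.
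\item[(A2)] For every $t\in\I$ and every closed $Z\su\II_t$ there are $t=u_0<u_1<\dots<u_m=\infty$ such that each nonempty \emph{slab} $Z\cap C(u_{i-1},u_i)$ has a $\preceq$-upper bound in $Z$.
\end{enumerate}
\end{definition}

For a linear refinement, (A2) says that every nonempty closed subset of each $\II_t$ has a greatest element.

The \emph{profile} $P(v)$ of $v\in f_t$ is the set of all $J\in\II_t$ such that $f_{tu}v\notin\im f_{su}$ whenever $-\infty\le s<J$ and $t\le u\in J$. For $S\su\II$ define
\[
(\Omega_fS)_t=\{v\in f_t:P(v)\su S\}.
\]

\begin{theorem}\label{thm_main}
A natural decomposition along a refinement $\preceq$ exists if and only if $\preceq$ is admissible. It is then unique, and is the restriction of $\Omega_f$ to $\Ax(\preceq)$. It is also the least decomposition of each $f$, in the sense that $\Omega_fS\su\Sigma S$ for every decomposition $\Sigma$ of $f$ along $\preceq$.

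For groups, the quotient of $\Omega_fT$ by the normal closure of $\Omega_fS$ also lies in $\Int(J)$, for $S,T,J$ as in \eqref{eq_int}.
\end{theorem}

The \emph{death-first order} compares intervals by death and breaks ties by birth.

\begin{theorem}\label{thm_all}
The death-first order is admissible on every chain. Hence every diagram of modules or groups, over any chain, is naturally decomposed into interval diagrams.
\end{theorem}

\subsection{The role of well ordering}

One would like simply to delete ``well ordered'' from \cite[Theorem 1]{GH}. Both existence and uniqueness then fail, for every choice of $\mathsf E$ and on every additional chain. Thus neither the refinement nor the naturality in Theorem \ref{thm_main} can be dropped.

\begin{theorem}\label{thm_wo}
The following are equivalent.
\begin{enumerate}
\item $\I$ is well ordered.
\item The saecular order is admissible.
\item Every diagram has some decomposition along the saecular order.
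\item Along some refinement, every diagram has at most one decomposition.
\end{enumerate}
When they hold, (4) is true of every refinement.
\end{theorem}

\subsection{Canonical factors}

Put $U(J)=\{A:A\ge J\}$ and $\mathring U(J)=U(J)-\{J\}$. The \emph{barcode} of $f$ is the family of diagrams
\[
F_J=\frac{\Omega_f(\II-\mathring U(J))}{\Omega_f(\II-U(J))},\qquad J\in\II .
\]
Its definition involves no refinement. For any refinement, inclusion induces a \emph{comparison map} $\Omega_f\dn J/\Omega_f\sdn J\to F_J$. An admissible order is \emph{full at $J$} if this map is bijective for all $f$. It is \emph{full} if it is full at every $J$.

\begin{theorem}\label{thm_factors}
For every diagram and every $J$, we have $F_J\in\Int(J)$, and all comparison maps are injective. For each finite set of intervals there is an admissible linear order that is full at each of them.
\end{theorem}

So $F_J$ is the largest $J$-factor that occurs in any natural decomposition. It remains to ask when one decomposition attains all the $F_J$ at once.

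\begin{theorem}\label{thm_full}
A full admissible order exists if and only if $\I$ contains no subchain isomorphic to $\Q$ or to $\omega_1^*$, the reverse of the first uncountable ordinal. In that case the order can be chosen linear.
\end{theorem}

In particular there is a full order over $\Z$, and there is none over $\R$.

\section{Applications}

\subsection{Barcodes and ranks}

Let $\ell$ denote the length of a module or, for groups, $\log_2$ of the number of cosets. All infinite values are identified. For an interval diagram, $\ell$ is evaluated at any point of the interval. Given $-\infty\le p<q\le r<u\le\infty$, define
\[
\mu_f(p,q;r,u)=\sum\{\ell(F_J):\ p\notin J,\ \ q,r\in J,\ \ u\notin J\}.
\]

\begin{theorem}\label{thm_rank}
For every diagram $f$,
\[
\mu_f(p,q;r,u)=\ell\left(\frac{\im f_{pq}\vee\ker f_{qu}}{\im f_{pq}\vee\ker f_{qr}}\right).
\]
In particular $\ell(\im f_{qr})=\sum_{J\ni q,r}\ell(F_J)$.
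\end{theorem}

For vector spaces over $\I=\R$, the right side is the rectangle measure of \cite{CSGO}. The barcode therefore represents that measure on every rectangle, including those where it is infinite.

\begin{example}
Let $\I=\Z_{\le0}$ and let $k$ be a field. For $r<0$ let $f_r$ have basis $(e_s)_{s\le r}$, with inclusions as maps. Let $f_0=k$, with $e_s\mapsto1$. This diagram has no saecular CDI homomorphism \cite[\S9]{GH}. Along the death-first order it has one factor $k$ on each interval $[s,-1]$, represented by $e_s-e_{s-1}$. These are followed by one factor $k$ on all of $\I$.
\end{example}

\subsection{Homotopy and stability}

Theorems \ref{thm_all} and \ref{thm_rank} apply to the homotopy groups $\pi_n$, $n\ge1$, and to the integral homology of any $\R$-filtered pointed space. The resulting barcodes satisfy the box inequality of \cite{CSGO}, with no tameness assumption. Recall that $f$ and $g$ are \emph{$\epsilon$-interleaved} if there are natural maps $f_t\to g_{t+\epsilon}$ and $g_t\to f_{t+\epsilon}$ whose composites are structure maps.

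\begin{corollary}\label{cor_box}
If $f,g:\R\to\mathsf E$ are $\epsilon$-interleaved and $q+\epsilon\le r-\epsilon$, then
\[
\mu_f(p,q;r,u)\le\mu_g(p-\epsilon,q+\epsilon;r-\epsilon,u+\epsilon).
\]
\end{corollary}

\section{Organization}

We discuss earlier work in \S\ref{sec_lit} and fix notation in \S\ref{sec_def}. Section \ref{sec_exist} proves that admissibility is sufficient. Section \ref{sec_unique} proves uniqueness and necessity. Section \ref{sec_orders} constructs admissible orders. Appendix \ref{app} deduces the results stated above.

\section{Literature}\label{sec_lit}

\noindent\emph{Saecular decomposition.} The lattice formulation, the order $\le$, and the use of cosets for groups all come from \cite{GH}. That paper proves existence and uniqueness for well ordered $\I$. For general $\I$ it proves existence under a chain condition, a distributivity condition, or a splitting condition on $f$. It also gives a counterexample to uniqueness, valued in a category of lattices. Whenever its saecular CDI homomorphism exists, it equals $\Omega_f$ (Remark \ref{rmk_agree}). The paper treats Puppe exact target categories as well. Our arguments use elements and do not cover those.

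\medskip\noindent\emph{Direct sums.} Crawley-Boevey \cite{CB} decomposes diagrams of vector spaces with the descending chain condition on images and kernels. His functorial filtration combines the image and kernel filtrations lexicographically, and is the closest precedent for Theorem \ref{thm_all}. His covering argument uses the chain condition. Botnan and Crawley-Boevey \cite{BCB} treat pointwise finite-dimensional diagrams over any chain. Diagrams with maps of finite rank are treated in \cite{CCS,Sch}, and pointwise finitely generated modules over Noetherian rings in \cite{UK}. A decomposition in our sense need not split.

\medskip\noindent\emph{Barcodes.} Chazal, de Silva, Glisse and Oudot \cite{CSGO} define a persistence diagram on the region where the rectangle measure is locally finite. The proof of Corollary \ref{cor_box} is their argument. Patel \cite{Pat} treats constructible diagrams in general categories. Miller \cite{Mil} builds a functorial bar code over a field from elder quotients, tops and socles, and our $F_J$ follows a similar pattern. Profiles are analogous to pp-types in the model theory of modules.

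\medskip\noindent\emph{Scattered chains.} The structural fact about chains used in Theorem \ref{thm_full} is a classical consequence of a theorem of Hausdorff \cite{Hau}; compare Erd\H{o}s and Hajnal \cite{EH}.

\section{Definitions}\label{sec_def}

We use multiplicative notation for both groups and modules, except in explicit abelian examples. For modules, ``subgroup'' means submodule. Meets and joins of subdiagrams are computed pointwise. We often omit the subscript from $\Omega_f$.

When $t$ is understood and $s\le t\le u$, put $B_s=\im f_{st}$ and $K_u=\ker f_{tu}$. Since $K_u$ is normal, $B_sK_u=K_uB_s$ is a subgroup of $f_t$. It consists of those $v$ with $f_{tu}v\in\im f_{su}$. For $J\in\II_t$ the directed union
\[
N_J=\bigcup\{B_sK_u:\ -\infty\le s<J,\ \ t\le u\in J\}
\]
is a subgroup, and $P(v)=\{J\in\II_t:v\notin N_J\}$. We shall repeatedly use that every member of $C(s,u)$ is $\le[s,u)$.

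\begin{lemma}\label{lem_profile}
Let $v,w\in f_t$.
\begin{enumerate}
\item $P(v)$ is closed and $\le$-down-closed in $\II_t$. It is empty exactly when $v=1$.
\item $P(vw^{-1})\su P(v)\cup P(w)$. Scalars and morphisms of diagrams do not enlarge profiles.
\item $P(f_{tu}v)=P(v)\cap\II_u$ for $u\ge t$.
\item If $v\in B_s\cap K_u$, then $P(v)\su C(s,u)$.
\end{enumerate}
Consequently $\Omega_fS$ is a subdiagram, natural in $f$, and $\Omega_f$ preserves all meets.
\end{lemma}

\begin{proof}
The complement of $P(v)$ is the union of the sets $\{J\in\II_t:s\notin J,\ u\in J\}$ over the pairs $s<t\le u$ with $v\in B_sK_u$. These sets are open and up-closed. If $v\neq1$, then $(-\infty,t]\in P(v)$. This proves (1).

Assertion (2) holds because the $N_J$ are subgroups respected by morphisms. For (3), let $J\in\II_u$. If $t\in J$, membership of $J$ in either profile is decided by the images of $v$ at arbitrarily late points of $J$. If $t\notin J$, then $t<J$ and so $J\notin P(f_{tu}v)$. For (4), if $J\in\II_t$ omits $s$ or contains $u$, then $v\in N_J$.
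\end{proof}

For $v\in f_t$ and $u\ge t$ with $v\notin K_u$, put
\[
E_u=\{s\in\I: s\le u,\ f_{tu}v\in\im f_{su}\}.
\]
This is an interval that contains $t$ and has greatest point $u$. By construction $E_u\in P(v)$.

\section{Existence}\label{sec_exist}

In this section $\preceq$ is admissible.

\subsection{Interval factors}

\begin{lemma}\label{lem_lift}
Let $T\in\Ax(\preceq)$ and $r\le u$. Every $y\in(\Omega T)_u\cap\im f_{ru}$ is the image of an element of $(\Omega T)_r$.
\end{lemma}

\begin{proof}
Assume $y\ne1$ and $r<u$. The interval $E_u$ of $y$ contains $r$ and lies in $T$. By (A1) there is $s\in E_u$ with $[s,u)\prec E_u$. Lowering $s$, we may assume $s\le r$. Choose $w\in f_s$ with $f_{su}w=y$. By Lemma \ref{lem_profile}(3), $P(w)\su P(y)\cup C(s,u)\su T$. So $f_{sr}w$ is the required element.
\end{proof}

\begin{proposition}\label{prop_factor}
If $S\su T$ are down-sets with $T-S=\{J\}$, then $\Omega T/\Omega S\in\Int(J)$. The same holds with $\Omega S$ replaced by its normal closure in $\Omega T$.
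\end{proposition}

\begin{proof}
Outside $J$ the two subdiagrams agree. For $t\in J$, let $D_t$ consist of the elements of $(\Omega T)_t$ that die at some $u\in J$. It is normal in $(\Omega T)_t$ and contained in $(\Omega S)_t$. For $r<t$ in $J$, the induced homomorphism
\[
\theta:(\Omega T)_r/D_r\to(\Omega T)_t/D_t
\]
is injective.

To see that it is surjective, let $v\in(\Omega T)_t$. The interval $J'=\{x\in J:x>r\}$ is $>J$, and $J$ is maximal in $T$. Hence $J'\notin P(v)$, so $f_{tu}v\in\im f_{ru}$ for some $u\in J$ with $u\ge t$. Lemma \ref{lem_lift} gives $w\in(\Omega T)_r$ with $f_{ru}w=f_{tu}v$. Then $v^{-1}f_{rt}w\in D_t$.

Finally, for any $w\in f_r$ we have $J\in P(w)$ if and only if $J\in P(f_{rt}w)$. So the isomorphism $\theta$ carries $(\Omega S)_r/D_r$ onto $(\Omega S)_t/D_t$. Both claims follow.
\end{proof}

\subsection{Joins}

\begin{proposition}\label{prop_join}
Every $v\in f_t$ lies in $H=\bigvee_{D\in P(v)}(\Omega\dn D)_t$. Hence $\Omega$ preserves all joins in $\Ax(\preceq)$.
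\end{proposition}

\begin{proof}
Put $Z=P(v)$. For $t\le u\le\infty$ we define a \emph{lift at $u$}. If $v\in K_u$, it is the pair $(-\infty,1)$. Otherwise it is any pair $(s,x)$ with
\[
s\in E_u,\qquad s\le t,\qquad C(s,u)\su\dn E_u,\qquad x\in B_s\cap vK_u .
\]
Lifts exist by (A1), and in the second case $s$ can be taken as low in $E_u$ as we please. At $u=t$ we have $x=v$, and at $u=\infty$ we have $x=1$.

\medskip\noindent\underline{Claim.} If $(s,x)$ and $(s',x')$ are lifts at $u\le u'$, then
\begin{equation}\label{eq_piece}
P(x'^{-1}x)\su C(s,u)\cup C(s',u')\cup\bigl(Z\cap C(u,u')\bigr).
\end{equation}
\emph{Proof.} Let $J\in P(x'^{-1}x)$. Since $x'^{-1}x\in K_{u'}$, we have $u'\notin J$. If $s'\in J$, then $J\in C(s',u')$. Otherwise $x'\in N_J$, so $x\notin N_J$, and therefore $s\in J$. If $u\notin J$, then $J\in C(s,u)$. If $u\in J$, then $K_u\su N_J$, so $v\notin N_J$ and $J\in Z\cap C(u,u')$.
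\medskip

Choose $u_0,\dots,u_m$ for $Z$ as in (A2), and a lift $(s_i,x_i)$ at each $u_i$. Then $v=p_m\cdots p_1$, where $p_i=x_i^{-1}x_{i-1}$. We show that each $p_i$ lies in $H$.

If $v\in K_{u_{i-1}}$, then $p_i=1$. Otherwise the slab $Z\cap C(u_{i-1},u_i)$ contains $E_{u_{i-1}}$, so it has an upper bound $D\in Z$. The slab contains $E_u$ whenever $u_{i-1}\le u<u_i$ and $v\notin K_u$. Hence $C(s,u)\su\dn D$ for every lift $(s,x)$ at a point $u$ with $u_{i-1}\le u<u_i$. There are three cases.
\begin{itemize}
\item If $s_i=-\infty$, then $C(s_i,u_i)$ is empty, and \eqref{eq_piece} gives $P(p_i)\su\dn D$.
\item If $s_i\in\I$ and $[s_i,u_i)\in Z$, then $[s_i,u_i)$ lies in the slab. So $C(s_i,u_i)\su\dn D$, and again $P(p_i)\su\dn D$.
\item If $s_i\in\I$ and $[s_i,u_i)\notin Z$, then $v\in B_{s_i}K_u$ for some $u$ with $u_{i-1}\le u<u_i$. Since $v\notin K_{u_i}$, the interval $E_u$ is defined and contains $s_i$. Choose a lift $(s,x)$ at $u$ with $s\le s_i$, and write $p_i=(x_i^{-1}x)(x^{-1}x_{i-1})$. The first factor lies in $B_{s_i}\cap K_{u_i}$, so its profile is contained in $C(s_i,u_i)\su\dn E_{u_i}$. The profile of the second is contained in $\dn D$, by \eqref{eq_piece}.
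\end{itemize}
Thus $v\in H$. If $P(v)$ is contained in a union of down-sets $S_\alpha$, then each $\dn D$ with $D\in P(v)$ is contained in one of them. So $v\in\bigvee_\alpha(\Omega S_\alpha)_t$.
\end{proof}

\begin{remark}\label{rmk_agree}
Suppose the saecular CDI homomorphism $\Psi$ of \cite{GH} exists. It is complete, and it sends the sets $\{A:s\notin b(A)\}$ and $\{A:u\notin d(A)\}$ to the image and kernel filtrations of $f$. Taking joins, we find that $\Psi(\II-U(J))_t$ equals $f_t$ if $t<J$, and equals $N_J$ if $t\in J$. If $t>J$ it equals $N_{J'}$, where $J'\ge J$ is $J$ prolonged to $t$. Intersecting over $J\notin S$ gives $\Psi S=\Omega S$.
\end{remark}

\section{Uniqueness and necessity}\label{sec_unique}

In this section $\preceq$ is any refinement.

\subsection{Leading intervals}

Let $\Sigma$ be a decomposition of $f$. Because $\Sigma$ preserves meets, each $v\in f_t$ has a least down-set $\sigma(v)$ with $v\in(\Sigma\sigma(v))_t$. Because $\Sigma$ preserves directed joins, $\sigma(v)$ is generated by finitely many maximal elements. We say that these intervals \emph{lead} $v$. Only $v=1$ has none.

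\begin{lemma}\label{lem_lead}
Let $J$ lead $v\in f_t$.
\begin{enumerate}
\item We have $t\in J$, and $J$ leads $f_{tu}v$ for all $u\in J$ with $u\ge t$.
\item For each $r\in J$ there is $z\in f_r$ with $\sigma(z)=\dn J$.
\item If $v\in B_s$, then $s\in J$.
\item We have $J\in P(v)$.
\end{enumerate}
In particular $\Omega S\su\Sigma S$ for all $S\in\Ax(\preceq)$.
\end{lemma}

\begin{proof}
Put $T=\sigma(v)$ and $S=T-\{J\}$. Then $v$ represents a nontrivial coset in the interval diagram $\Sigma T/\Sigma S$, which gives (1). Since $\Sigma T=\Sigma S\vee\Sigma\dn J$, the $J$-factor is nontrivial, which gives (2).

For (3), write $v=f_{st}w$. Then $J\preceq A$ for some $A$ leading $w$, and $s\in A$. If $t\in A$, then $A$ leads $v$, so $J=A$. If $t\notin A$ and $s\notin J$, then $A<J$, contradicting $J\preceq A$.

For (4), suppose $f_{tu}v\in\im f_{su}$ with $s<J$ and $t\le u\in J$. By (1), $J$ leads $f_{tu}v$. This contradicts (3).
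\end{proof}

\begin{proposition}\label{prop_unique}
If $(\Sigma_f)$ is a natural decomposition, then $\Sigma_fS=\Omega_fS$ for all $f$ and $S$.
\end{proposition}

\begin{proof}
Let $v\in(\Sigma_fS)_t$ and $J\in P(v)$. By Lemma \ref{lem_lead} it suffices to show that $J\in S$.

Let $L=d(J)$, regarded as an interval. Let $G=\varinjlim_{r\in J}f_r$, and let $H\su G$ be the union of the images of the $f_s$ with $-\infty\le s<J$. Define $g_r$ to be $H$ for $r<J$, $G$ for $r\in J$, and trivial for $r>J$, with inclusions as maps within $L$. The canonical morphism $f\to g$ sends $v$ to an element $y\in(\Sigma_gS)_t$. Since $J\in P(v)$, we have $y\notin H$. It is enough to show that $J\in\sigma(y)$.

Call an interval \emph{active} if it leads some element of $g$. By Lemma \ref{lem_lead}(2) and (3), an active interval is an initial segment of $L$ or of $J$.

Suppose that $A$ is active and that $u\in L$ satisfies $u>A$. Choose $z\in g_r$ with $\sigma(z)=\dn A$. Then $g_{ru}z\ne1$. Any $A'$ leading $g_{ru}z$ contains $u$ and satisfies $A'\prec A$. Since $A'\not\ge A$, this forces $b(A')\subsetneq b(A)$. In particular $b(A)\neq\emptyset$, so no proper initial segment of $L$ is active. It follows that $A'=L$. Thus $L\prec A$ and $\sigma(g_{ru}z)=\dn L$.

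Since also $L\le J$, no active interval is $\prec L$. Therefore $\Sigma_g\sdn L$ is trivial and $\Sigma_g\dn L\in\Int(L)$. In the situation just considered, injectivity of $g_{ru}$ now gives $z\in(\Sigma_g\dn L)_r$. This contradicts $L\prec A$.

Hence only $L$ and $J$ can be active. If $J\notin\sigma(y)$, then $L\ne J$ and $y\in(\Sigma_g\dn L)_t$. So $y$ comes from an index $r<J$ and lies in $H$, a contradiction.
\end{proof}

\begin{remark}\label{rmk_groups}
For groups, uniqueness requires \eqref{eq_int} for all $T$, and not only for $T=\dn J$. The uniqueness assertion of \cite[Theorem 3]{GH} should be read in this way. Consider the free groups $\langle a\rangle\to\langle a,b\rangle\to\langle a\rangle$ over $\{1,2,3\}$, where $b\mapsto1$. Let $\Sigma S$ be generated by $a$ if $[1,3]\in S$, together with $b$ if $\{2\}\in S$. This is a complete homomorphism along $\le$, and each $\Sigma\dn J/\Sigma\sdn J$ lies in $\Int(J)$. But $(\Sigma\dn\{2\})_2=\langle b\rangle$, whereas $(\Omega\dn\{2\})_2$ is the normal closure of $b$.
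\end{remark}

\subsection{Two test diagrams}

Let $M=R$ for modules and $M=\Z$ for groups, written additively.

\medskip\noindent\textbf{The diagram $e^J$.} Let $J$ have a greatest point $u$ and no least point. For $r\in J-\{u\}$ put $e^J_r=\bigoplus_{s\in J,\,s\le r}Me_s$, with inclusions as maps. Put $e^J_u=M$, with $e_s\mapsto1$. The diagram is zero outside $J$.

\medskip\noindent\textbf{The diagram $h^Z$.} Let $Z\su\II_t$ be closed. A \emph{step function} is a map $Z\to M$ that is constant on each slab of some partition $t=u_0<\dots<u_m=\infty$. Let $h^Z_r$ consist of the step functions that vanish outside $\II_r$. Let the map $h^Z_r\to h^Z_{r'}$ be multiplication by the indicator of $\II_{r'}$. For $r'\le t$ this is an inclusion, and for $r'\ge t$ the indicator is itself a step function. Convexity of intervals makes $h^Z$ a functor. Write $\mathbf 1\in h^Z_t$ for the constant function.

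\begin{lemma}\label{lem_step}
If $w\in h^Z_t$, $A\in Z$ and $w(A)\ne0$, then $A\in P(w)$. Every member of $P(\mathbf 1)$ is $\le$ some member of $Z$.
\end{lemma}

\begin{proof}
Evaluation at $A$ vanishes on $N_A$, which proves the first claim. Suppose $J\in\II_t$ is below no member of $Z$. The closed sets $\{A\in Z:s\notin A,\ u\in A\}$, for $-\infty\le s<J$ and $t\le u\in J$, form a filtered family with empty intersection. By compactness one of them is empty. For that pair, the indicator of $\II_u$ lies in $B_s$ and differs from $\mathbf 1$ by an element of $K_u$. So $\mathbf 1\in N_J$.
\end{proof}

\begin{proposition}\label{prop_nec}
If $\Omega_f$ restricts to a decomposition along $\preceq$ for every $f$, then $\preceq$ is admissible.
\end{proposition}

\begin{proof}
Condition (A1) is automatic when $J$ has a least point, so suppose it has none. The profile of $1\in e^J_u$ has $J$ as its $\le$-greatest element. Hence the $J$-factor of $e^J$ is nonzero. So for $r\in J-\{u\}$ there is a nonzero $w\in(\Omega\dn J)_r$. If $s$ is the greatest index occurring in $w$, then $[s,u)\in P(w)$. Therefore $[s,u)\prec J$.

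For (A2), Lemma \ref{lem_step} gives $P(\mathbf 1)\su\bigcup_{D\in Z}\dn D$ in $h^Z$. Since $\Omega$ preserves joins, $\mathbf 1=w_1+\dots+w_n$ with $P(w_j)\su\dn D_j$ and $D_j\in Z$. Choose a partition common to all the $w_j$. On each nonempty slab some $w_j$ is a nonzero constant. By Lemma \ref{lem_step}, that slab is contained in $\dn D_j$.
\end{proof}

\section{Admissible orders}\label{sec_orders}

A \emph{gauge} is a $\le$-preserving map $\rho$ from $\II$ to a chain, such that every set $\{\rho\ge c\}\cap\II_t$ is closed. Let $c$ be a down-set of $\I$ and let $A\in\II_t$. Then $b(A)\supseteq c$ says that $A$ omits every point of $c$. Likewise $d(A)\supseteq c$ says that $A$ contains every point of $c$ above $t$. Hence $b$, $d$, and the indicator of each $U(J)$ are gauges.

\begin{lemma}\label{lem_lex}
Let $\rho_1,\rho_2,\dots$ be a finite or infinite sequence of gauges that separates intervals. Lexicographic comparison of their values is a linear refinement satisfying (A2).
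\end{lemma}

\begin{proof}
Let $Z\su\II_t$ be closed and nonempty. The closed sets $Z\cap\{\rho_1\ge\rho_1(A)\}$, for $A\in Z$, are nested and nonempty. So $\rho_1$ attains its maximum on a nonempty closed set $Z_1\su Z$. In the same way $\rho_2$ attains its maximum over $Z_1$ on a nonempty closed set $Z_2$, and so on. A point of $\bigcap_n Z_n$ is the greatest element of $Z$. Thus (A2) holds with $m=1$.
\end{proof}

Say that $\preceq$ \emph{isolates} $J$ if there are $s\in J$ and $u>J$ (possibly $u=\infty$) such that
\begin{equation}\label{eq_iso}
A\le[s,u)\ \text{ and }\ A\not\ge J\quad\Longrightarrow\quad A\prec J .
\end{equation}
In that case (A1) holds at $J$. Indeed, if $J\neq\{u'\}$ has greatest point $u'$, take $A=[s',u')$ for any $s'\in J$ with $s'\le s$ and $s'<u'$.

\begin{lemma}\label{lem_list}
For intervals $J_1,\dots,J_n$, where $n\ge0$, order $\II$ lexicographically by the indicators of $U(J_1),\dots,U(J_n)$, then by $d$, then by $b$. This order is admissible and isolates each $J_k$.
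\end{lemma}

\begin{proof}
Lemma \ref{lem_lex} gives (A2). Fix $J$. If $J\not\ge J_k$, then either $b(J_k)$ contains a point of $J$, or $d(J_k)$ contains a point above $J$. So we can choose $s\in J$ and $u>J$ such that $[s,u)\not\ge J_k$ for all such $k$. For $A\le[s,u)$, each of the $n$ indicators is then at most its value at $J$.

It follows that $A\prec J$ if moreover $d(A)\subsetneq d(J)$, which gives (A1). It also follows that $A\prec J$ if $J=J_k$ and $A\not\ge J$, which is \eqref{eq_iso}.
\end{proof}

For the one-term list $J$ we have $\sdn J=\II-U(J)$ and $\dn J=\II-\mathring U(J)$. The $J$-factor is then $F_J$ itself, so $F_J\in\Int(J)$ by Proposition \ref{prop_factor}. For any refinement we have $\dn J-U(J)=\sdn J$. Since $\Omega$ preserves meets, every comparison map is injective.

\begin{lemma}\label{lem_full}
An admissible order that isolates $J$ is full at $J$.
\end{lemma}

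\begin{proof}
Take $s,u$ as in \eqref{eq_iso}. Source and target of the comparison map lie in $\Int(J)$, so it suffices to prove surjectivity at the index $s$. Let $v\in\Omega(\II-\mathring U(J))_s$.

We claim that $v=v'x$ with $v'\in K_u$ and $x\in B_{s'}$ for some $s'<J$. This is trivial if $u=\infty$. Otherwise it holds because $J$ prolonged to $u$ is $>J$, and so is not in $P(v)$.

Now $P(x)$ misses $U(J)$, so $v'$ represents the same coset as $v$. The profile $P(v')$ lies in $C(s,u)$ and misses $\mathring U(J)$. By \eqref{eq_iso} it lies in $\dn J$.
\end{proof}

\begin{lemma}\label{lem_window}
Let $\preceq$ be admissible and full at $J$. Let $Z\su\II_t$ be a closed set in which $J$ is $\le$-maximal. Then $Z\cap C(u,u')\su\dn J$ for some $u\in J$ and $u'>J$ with $u\ge t$.
\end{lemma}

\begin{proof}
In $h^Z$, the profile of $\mathbf 1$ misses $\mathring U(J)$, by Lemma \ref{lem_step}. By fullness, $\mathbf 1=w+x$ with $P(w)\su\dn J$ and $J\notin P(x)$. Then $x(J)=0$, so $w=1$ on a slab containing $J$. That slab is contained in $P(w)$.
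\end{proof}

\appendix
\section{Proof of Theorems \ref{thm_main}--\ref{thm_rank} and Corollary \ref{cor_box}}\label{app}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\preceq$ is admissible, then $\Omega$ is a natural decomposition by Lemma \ref{lem_profile} and Propositions \ref{prop_factor} and \ref{prop_join}. Proposition \ref{prop_factor} also covers normal closures. Conversely, a natural decomposition equals $\Omega$ by Proposition \ref{prop_unique}, and then $\preceq$ is admissible by Proposition \ref{prop_nec}. Minimality is Lemma \ref{lem_lead}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_all} and \ref{thm_factors}]
The first is the case $n=0$ of Lemma \ref{lem_list}, combined with Theorem \ref{thm_main}. The second follows from Lemma \ref{lem_list}, the paragraph after it, and Lemma \ref{lem_full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wo}]
\emph{(1) implies (2).} Every interval has the form $[s,u)$, so (A1) holds. For $t\in[s,u)$, the members of $\II_t$ below $[s,u)$ form the open set $\II_t\cap C(s,u)$. A closed $Z\su\II_t$ is therefore covered by the down-sets of finitely many pairwise incomparable members $[s_i,u_i)$. Index them so that $u_1<\dots<u_k$ and $s_1>\dots>s_k$, and put $u_0=t$. A member of $Z\cap C(u_{i-1},u_i)$ lies below some $[s_j,u_j)$ with $j\ge i$. It therefore contains $s_i$ and lies below $[s_i,u_i)$. No member of $Z$ contains $u_k$. This proves (A2).

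\emph{(2) implies (3)} by Theorem \ref{thm_main}.

\emph{(3) implies (1).} If $\I$ is not well ordered, some interval $J$ has a greatest point $u$ and no least point. Put $J^-=J-\{u\}$, and suppose that $\Sigma$ decomposes $e^J$ along $\le$. By Lemma \ref{lem_lead}(2), all leading intervals are contained in $J$. By Lemma \ref{lem_lead}(3), $J$ leads $1\in e^J_u$. So the $J$-factor is nonzero.

A leading interval $A<J$ is an initial segment of $J^-$. Suppose $A\ne J^-$, and choose $z$ with $\sigma(z)=\dn A$. The image of $z$ at a point of $J^--A$ is nonzero. It is led by an interval $\le A$ that contains this point, which is impossible. So $A=J^-$, and hence $\Sigma\sdn J\in\Int(J^-)$.

It follows that the maps of $\Sigma\dn J$ within $J^-$ are surjective. But for $r\in J^-$, the images in $e^J_r$ of the earlier terms $e^J_s$, $s\in J$, have zero intersection. So $(\Sigma\dn J)_r=0$, and the $J$-factor vanishes. This is a contradiction.

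\emph{(1) implies (4), for every refinement.} Any infinite sequence of intervals $A_1,A_2,\dots$ has $A_i\le A_j$ for some $i<j$. Hence every refinement is well founded. Let $\Sigma$ be a decomposition. In view of Lemma \ref{lem_lead}, it suffices to prove $\Sigma\dn J\su\Omega\dn J$, which we do by induction on $J=[s,u)$.

The inductive hypothesis gives $\Sigma\sdn J\su\Omega\sdn J$. If $w\in(\Sigma\dn J)_s$, then $f_{su}w\in(\Sigma\sdn J)_u$. So $P(w)\su C(s,u)\cup\sdn J\su\dn J$. By \eqref{eq_int}, these elements $w$ and $\Sigma\sdn J$ generate $\Sigma\dn J$.

\emph{(4) implies (1).} Suppose $u>s_1>s_2>\cdots$ in $\I$, and put $J_n=[s_n,u]$. For $r\ne u$, let $g_r$ be the finitely supported sequences in $M$ with support in $\{n:r\in J_n\}$. Let $g_u$ be the eventually constant sequences. Up to $u$, the maps are inclusions. Then $g$ is a direct sum of copies of $M$ on the intervals $J_n$ and on $\{u\}$. Partial sums give a decomposition along any refinement, with nonzero $\{u\}$-factor.

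Now let $\Sigma S$ consist instead of the sequences supported in $\{n:J_n\in S\}$. Since $J_1>J_2>\cdots$, each of these index sets is a tail or is empty. So $\Sigma$ preserves all meets and joins. Its factors are $M$ on each $J_n$ and zero on every other interval. It is therefore a second decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_full}]
\emph{Sufficiency.} Let $\Gamma$ be the chain of down-sets of $\I$. A copy of $\Q$ or $\omega_1^*$ in $\Gamma$ yields one in $\I$, by choosing points in differences of down-sets. (For $\Q$, first pass to a copy of the lexicographic product $\Q\times\{0,1\}$.) So $\Gamma$ contains neither.

By Hausdorff's theorem \cite{Hau}, every nonempty chain with no copy of $\Q$ is built from singletons by iterated sums, indexed by ordinals or reversed ordinals. For $\Gamma$, the reversed ordinals that occur are countable. The property of being a countable union of well ordered subsets passes to well ordered sums and to countable sums. Hence $\Gamma=\bigcup_n\Gamma_n$, where $\Gamma_1\su\Gamma_2\su\cdots$ are well ordered.

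For $c\in\Gamma$ put $\rho_n(c)=\{c'\in\Gamma_n:c'\su c\}$. These sets form a chain under inclusion. The maps $\rho_1d,\rho_1b,\rho_2d,\rho_2b,\dots$ are gauges, and they separate intervals. Let $\preceq$ be their lexicographic order. By Lemmas \ref{lem_lex} and \ref{lem_full}, it remains to show that $\preceq$ isolates every $J$.

Choose $n$ with $b(J),d(J)\in\Gamma_n$. Let $b^+$ and $d^+$ be their successors in $\Gamma_n$. Pick $s\in b^+-b(J)$, which lies in $J$, and pick $u\in d^+-d(J)$. If $d^+$ does not exist, take $u=\infty$. For $A\le[s,u)$, each of the first $2n$ gauges is at most its value at $J$. If also $A\not\ge J$, then $\rho_nb$ or $\rho_nd$ is strictly smaller. So $A\prec J$.

\emph{Necessity.} Let $\preceq$ be admissible and full.

Suppose that $(s_\alpha)_{\alpha<\omega_1}$ is strictly decreasing. For $n<\omega$ put $A_n=\bigcup_{\alpha\ge n}[s_\alpha,s_n]$. By (A1) there are $\alpha_n>n$ with $[s_{\alpha_n},s_n)\prec A_n$. Let $\alpha<\omega_1$ bound all the $\alpha_n$. Put $t=s_\alpha$ and
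\[
J=\{x\ge t: x<s_n\text{ for all }n<\omega\}.
\]
Then $J\le[s_{\alpha_n},s_n)\prec A_n$ for every $n$. The set $Z$ consisting of $J$, the $A_n$, and $\bigcap_nA_n$ is closed in $\II_t$. In it $J$ is $\le$-maximal, because all other members are born earlier. Every $C(u,u')$ with $u\in J$ and $u'>J$ contains $A_n$ for large $n$. Lemma \ref{lem_window} gives $A_n\preceq J$, a contradiction.

Suppose instead that $\I$ contains $\Q$. Choose points $s_q<t<u_q$ for $q\in\Q$, with $s_q$ strictly increasing and $u_q$ strictly decreasing in $q$. The set
\[
Z=\{A\in\II_t:\ u_q\in A\Rightarrow s_q\in A\text{ for all }q\}
\]
is closed. For irrational $\xi$ put
\[
J_\xi=\{x:\ x\ge s_q\text{ for some }q>\xi,\ \text{ and }\ x\le u_q\text{ for all }q<\xi\}.
\]
This interval contains $s_q$ and $u_q$ for $q>\xi$, and neither for $q<\xi$. A strictly greater member of $\II_t$ either omits some $s_q$ with $q>\xi$ or contains some $u_q$ with $q<\xi$. In both cases it is not in $Z$. So $J_\xi$ is $\le$-maximal in $Z$.

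Take $u,u'$ for $J_\xi$ from Lemma \ref{lem_window}. Choose a rational $q'<\xi$ with $u_{q'}<u'$. Applying (A1) to $\{x\in J_\xi:x\le u\}$, choose a rational $q''>\xi$ with $[s_{q''},u)\prec J_\xi$. For irrational $\eta\in(q',q'')$, the interval $J_\eta$ contains $s_{q''}$ and omits $u'$. So it lies in $Z\cap C(u,u')$ or in $C(s_{q''},u)$. Either way $J_\eta\preceq J_\xi$.

There are only countably many pairs $(q',q'')$, so two distinct irrationals $\xi,\eta$ receive the same pair. Then $J_\eta\preceq J_\xi\preceq J_\eta$, although $J_\xi\neq J_\eta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
Let $Q$ be the set of intervals over which $\mu_f(p,q;r,u)$ is summed, and let $X\su Q$ be finite. Apply Lemma \ref{lem_list} to the list $(p,u]$, $(p,r]$, followed by the members of $X$. Put $T=\II-U((p,u])$ and $S=\II-U((p,r])$. If $u=\infty$, omit the first entry and put $T=\II$.

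Then $S\su T$ are down-sets of the resulting linear order, and $(T-S)\cap\II_q=Q$. By Lemma \ref{lem_profile}(1), in $f_q$ we have $(\Omega T)_q=B_pK_u$ and $(\Omega S)_q=B_pK_r$. Let $W$ be the quotient of these two subgroups.

Each element of $(\Omega T)_q-(\Omega S)_q$ is led by a member of $Q$. So if only finitely many $J\in Q$ have nontrivial factors, these are the successive quotients of a finite chain from $(\Omega S)_q$ to $(\Omega T)_q$. If infinitely many do, then $\ell(W)=\infty$. In both cases $\ell(W)$ is the sum, over $J\in Q$, of $\ell$ of the $J$-factor.

Each factor embeds in $F_J$, and equals it for $J\in X$ by Lemma \ref{lem_full}. Hence
\[
\sum_{J\in X}\ell(F_J)\ \le\ \ell(W)\ \le\ \sum_{J\in Q}\ell(F_J).
\]
Since $X$ was arbitrary, equality holds on the right. The last assertion is the case $p=-\infty$, $u=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_box}]
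The interleaving gives a diagram $h$ over $\{1,\dots,8\}$,
\[
g_{p-\epsilon}\to f_p\to f_q\to g_{q+\epsilon}\to g_{r-\epsilon}\to f_r\to f_u\to g_{u+\epsilon},
\]
whose composites between terms of $f$, or between terms of $g$, are structure maps. By Theorem \ref{thm_rank}, the two sides of the inequality equal $\mu_h(2,3;6,7)$ and $\mu_h(1,4;5,8)$. The first is the single term indexed by $[3,6]$, and that term also occurs in the second.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCB} M.~B. Botnan and W. Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. 148 (2020), 4581--4596.

\bibitem{CCS} F. Chazal, W. Crawley-Boevey and V. de Silva, \emph{The observable structure of persistence modules}, arXiv:1405.5644.

\bibitem{CSGO} F. Chazal, V. de Silva, M. Glisse and S. Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016; arXiv:1207.3674.

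\bibitem{CB} W. Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence modules}, arXiv:1210.0819.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On a classification of denumerable order types and an application to the partition calculus}, Fund. Math. 51 (1962), 117--129.

\bibitem{GH} R. Ghrist and G. Henselman-Petrusek, \emph{Saecular persistence}, arXiv:2112.04927.

\bibitem{Hau} F. Hausdorff, \emph{Grundz\"uge einer Theorie der geordneten Mengen}, Math. Ann. 65 (1908), 435--505.

\bibitem{Mil} E. Miller, \emph{Data structures for real multiparameter persistence modules}, arXiv:1709.08155.

\bibitem{Pat} A. Patel, \emph{Generalized persistence diagrams}, J. Appl. Comput. Topol. 1 (2018), 397--419.

\bibitem{Sch} M. Schmahl, \emph{Structure of semi-continuous q-tame persistence modules}, arXiv:2008.09493.

\bibitem{UK} N. Upegui Keagy, \emph{Projective constant decompositions of persistence modules over Noetherian rings}, arXiv:2602.13560.

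\end{thebibliography}

\end{document}
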